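\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dD}{{\partial\mathbb{D}}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\wti}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
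\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reflectionless CMV Operators with Matrix-valued Coefficients]
{A Borg-type Classification and Almost Periodicity for Reflectionless
CMV Operators with Matrix-valued Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the reflectionless CMV operators with $m\times m$
Verblunsky coefficients whose spectrum is a prescribed finite union of
arcs, a homogeneous set or, more generally, a Widom set satisfying the
Direct Cauchy Theorem. They are parametrized homeomorphically by a
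product of copies of $U(m)$, one for each gap. Among Widom sets, the
Direct Cauchy Theorem is also necessary for this parametrization. The
case of one gap is Zinchenko's Borg-type theorem.

All these operators become almost periodic after a block-diagonal
unitary change of basis. In contrast with the scalar case, the
Verblunsky coefficients themselves need not be almost periodic. For
$m\geq2$ this failure first occurs with three gaps, and it is then
generic.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this paper is to list all reflectionless CMV operators
with matrix-valued Verblunsky coefficients and a prescribed spectrum,
which may have finitely or infinitely many gaps. CMV operators, named
after \cite{CMV03}, are the unitary counterparts of Jacobi operators.
We refer to \cite{Si04} for the scalar theory and to \cite{CGZ07} for
the matrix-valued one. For a closed set $E$ on the unit circle $\dD$,
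we write $\cR_m(E)$ for the set of reflectionless sequences
$\al=\{\al_k\}_{k\in\Z}$ of $m\times m$ Verblunsky coefficients whose
CMV operator has spectrum $E$. It carries the topology of pointwise
convergence.

Problems of this kind go back to Borg \cite{Bo46}, who showed that a
periodic Schr\"odinger operator without spectral gaps has a constant
potential, and to Hochstadt \cite{Ho65}, who settled the case of one
gap. For reflectionless operators with matrix-valued coefficients,
analogs of Borg's theorem were obtained in \cite{CGHL00},
\cite{CGR05}, and an analog of Hochstadt's theorem in \cite{BGMS}.
Gesztesy and Sakhnovich \cite{GS03} constructed a class of
matrix-valued Schr\"odinger operators with given finite-band spectrum
and pointed out how little is known about the full isospectral set.
Recent matrix versions of Remling's theorems \cite{Ac26}, \cite{CF26}
add to the interest of such sets. For CMV operators, the scalar
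Borg-type theorem of \cite{GZ06} was extended by Zinchenko as follows.

\begin{theorem}[\cite{Zi08}]\label{t1.1}
Let $E=\{e^{i\theta}\,|\,\theta_0\leq\theta\leq\theta_1\}$ with
$0<\theta_1-\theta_0\leq2\pi$. Every $\al\in\cR_m(E)$ has the form
\[
\al_k=\big(-e^{i(\theta_0+\theta_1)/2}\big)^k
\cos((\theta_1-\theta_0)/4)\,\ga,\quad k\in\Z,\qquad \ga\in U(m).
\]
\end{theorem}

Much more is known for scalar coefficients. Sodin and Yuditskii
\cite{SY97} parametrized reflectionless Jacobi operators with
homogeneous spectrum by characters of the fundamental group of the
resolvent set. The CMV version is due to Peherstorfer and Yuditskii.

\begin{theorem}[\cite{PY06}]\label{t1.2}
If $E\subsetneq\dD$ is homogeneous, then $\cR_1(E)$ is a torus with one
circle for each gap of $E$, and all its elements are almost periodic.
\end{theorem}

The natural range of the scalar theory is the class of Widom sets
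satisfying the Direct Cauchy Theorem (DCT); see \cite{BLY},
\cite{VY14}. This class contains all homogeneous sets, and in
particular all finite unions of nondegenerate arcs.

We extend Theorem \ref{t1.1} to this whole class and determine which
part of Theorem \ref{t1.2} survives for $m\geq2$. Let $\cJ$ index the
gaps of a Widom set $E$. Our results are the following.
\begin{itemize}
\item A monodromy map sends $\cR_m(E)$ onto $U(m)^\cJ$. It is injective
if and only if DCT holds. In that case it is a homeomorphism, and its
inverse is given by reproducing kernels (Theorem \ref{t4.1}).
\item With at most two gaps, every element of $\cR_m(E)$ splits into
scalar ones. With three or more gaps and $m\geq2$, most elements do not
split at all (Corollary \ref{c4.2}).
\item Under DCT, every operator in the class is almost periodic after a
block-diagonal unitary conjugation (Theorem \ref{t5.1}).
\item If $m\geq2$, $E$ consists of $n\geq3$ arcs, and the equilibrium
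masses of these arcs lie in a certain dense $G_\delta$ set, then a
generic $\al\in\cR_m(E)$ is \emph{not} almost periodic
(Theorem \ref{t5.2}).
\end{itemize}
Thus all reflectionless sequences with $n$ gaps are almost periodic if
and only if $m=1$ or $n\leq2$. We do not know whether the failure occurs
for every irrational vector of masses (Remark \ref{r5.5}).

Several ideas are borrowed. The functional model follows \cite{SY97},
\cite{PY06}, with characters replaced by unitary representations. Hardy
spaces of such representations were studied by Widom \cite{Wi71} and by
Abrahamse and Douglas \cite{AD76}. For scalar Jacobi operators, Volberg
and Yuditskii \cite{VY14} showed that uniqueness fails without DCT. For
scalar canonical systems, \cite{BLY} shows that almost periodicity can
depend on the choice of gauge. In our direct problem, a matrix
factorization takes the place of the divisors and the Abel map of the
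scalar theory.

In Section \ref{s2} we combine the two Weyl--Titchmarsh functions into
one projection. Section \ref{s3} constructs the monodromy map and a
right inverse for it. The classification is proved in Section \ref{s4},
and almost periodicity is treated in Section \ref{s5}. Appendix
\ref{sA} contains the function theory that we use.

\section{Weyl--Titchmarsh Projections}\label{s2}

In this section we fix notation, following \cite{Zi08}, and express the
resolvent through a projection-valued function. We put
$\D_e=\{|z|>1\}\cup\{\infty\}$ and let $\mu_0$ be normalized Lebesgue
measure on $\dD$. The boundary values of a function $F$ from $\D$ and
from $\D_e$ are denoted by $F_+$ and $F_-$.

\begin{hypothesis}\label{h2.1}
$\al=\{\al_k\}_{k\in\Z}$ is a sequence of $m\times m$ matrices with
$\|\al_k\|<1$.
\end{hypothesis}

Put $\rho_k=(I-\al_k^*\al_k)^{1/2}$ and
$\wti\rho_k=(I-\al_k\al_k^*)^{1/2}$, and let the unitary matrix
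\[
\Theta_k=\begin{pmatrix}-\al_k&\wti\rho_k\\ \rho_k&\al_k^*\end{pmatrix}
\]
act on the sites $k-1,k$ of $\ell^2(\Z)^m$. The CMV operator is
$\U=\V\W$, where $\V=\bigoplus_{k\text{ even}}\Theta_k$ and
$\W=\bigoplus_{k\text{ odd}}\Theta_k$. For $z\neq0$, the formal equation
$\U U=zU$ is equivalent to
\begin{equation}\label{2.1}
\W U=zV,\qquad \V V=U.
\end{equation}
The $k$th block equation in \eqref{2.1} determines $(U(k),V(k))$ from
$(U(k-1),V(k-1))$, and conversely. Hence solutions are parametrized by
\[
\cB U=\binom{(\W U)(0)}{U(0)}
=\binom{-\al_1U(0)+\wti\rho_1U(1)}{U(0)}\in\C^{2m}.
\]
We also regard $\cB$ as an operator from $\ell^2(\Z)^m$ to $\C^{2m}$.

We need the following facts from \cite[Sect.~2]{CGZ07} (see also
\cite[Sect.~3]{Zi08}). For $z\notin\dD\cup\{0\}$, the data $\cB U$ of
the solutions that are square summable near $+\infty$, respectively
$-\infty$, form $m$-dimensional spaces $\cS_r(z)$ and $\cS_\ell(z)$.
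For $z\in\D$,
\begin{equation}\label{2.2}
\cS_r(z)=\ran\binom{I}{f(z)},\qquad \cS_\ell(z)=\ran\binom{zg(z)}{I},
\end{equation}
where $f$ and $g$ are analytic and contractive in $\D$. In the notation
of \cite{Zi08}, $zf=\Phi_+(\cdot,0)$ and $g=\Phi_-(\cdot,0)^{-1}$. The
Schur algorithm recovers $\al$ from $(f,g)$. For $m=1$, the Schur
parameters of $f$ are $-\ol{\al_1},-\ol{\al_2},\dots$, and those of $g$
are $\al_0,\al_{-1},\dots$.

\begin{definition}\label{d2.2}
Let $E\subsetneq\dD$ be closed without isolated points. Then
$\al\in\cR_m(E)$ if $\sigma(\U)=E$ and $f(\ze)^*=\ze g(\ze)$ for a.e.\
$\ze\in E$.
\end{definition}

This is the reflectionless condition in the form
\cite[Theorem 3.2\,$(v)$]{Zi08}. Let $J=\diag(I_m,-I_m)$.

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}. For $z\notin\dD\cup\{0\}$, the spaces
$\cS_r(z)$ and $\cS_\ell(z)$ are complementary. The projection $\Pi(z)$
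onto $\cS_r(z)$ along $\cS_\ell(z)$ satisfies
\begin{equation}\label{2.3}
\Pi(z)J=\begin{pmatrix}I&0\\-\al_1^*&0\end{pmatrix}
+z\cB(\U-z)^{-1}\cB^*.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=(v_1,v_2)\in\C^{2m}$. The sequence $\cB^*v$ equals
$v_2-\al_1^*v_1$ at site $0$ and $\wti\rho_1v_1$ at site $1$, and it
vanishes elsewhere. Put $U=z(\U-z)^{-1}\cB^*v$, $V=z^{-1}\W U$ and
$U'=\V V=U+\cB^*v$. The pair $(U',V)$ satisfies every block equation in
\eqref{2.1} except the one with $k=1$. Its restriction to $k\leq0$
extends to a solution with data
\[
\cB U+(0,\,v_2-\al_1^*v_1)\in\cS_\ell(z).
\]
Since $\Theta_1(-\al_1^*v_1,\wti\rho_1v_1)^\top=(v_1,0)^\top$, its
restriction to $k\geq1$ extends to a solution with data
\[
\cB U+(v_1,\,-\al_1^*v_1)\in\cS_r(z).
\]
The second vector minus the first is $Jv$. This proves both assertions.
\end{proof}

By \eqref{2.3}, $\Pi$ extends analytically to
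$\widehat\C\setminus\sigma(\U)$, and
\begin{gather}
\Pi(0)J=\begin{pmatrix}I&0\\-\al_1^*&0\end{pmatrix},\qquad
\Pi(\infty)J=\begin{pmatrix}0&\al_1\\0&-I\end{pmatrix},\label{2.4}\\
(2\Pi(z)-I)J=\begin{pmatrix}0&\al_1\\-\al_1^*&0\end{pmatrix}
+\cB(\U+z)(\U-z)^{-1}\cB^*.\label{2.5}
\end{gather}
So $\Pi_\pm$ exist a.e.\ and are projections of rank $m$. Moreover,
$\Pi_-J=J-(\Pi_+J)^*$, and $(\Pi_+-\Pi_-)J$ is the density of the
absolutely continuous part of $\cB\,dE_\U\,\cB^*$, where $E_\U$ is the
spectral measure of $\U$.

\begin{lemma}\label{l2.4}
For a.e.\ $\ze\in\dD$, one has $f(\ze)^*=\ze g(\ze)$ if and only if
$\Pi_+(\ze)J$ is self-adjoint. In that case $\pm\Pi_\pm(\ze)J\geq0$.
\end{lemma}

\begin{proof}
The range and kernel of $\Pi_+$ are given by the boundary values of
\eqref{2.2}. The matrix $\Pi_+J$ is self-adjoint exactly when these
spaces are $J$-orthogonal, that is, when $\ze g-f^*=0$. Then
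$\Pi_-=I-\Pi_+$ and $J\Pi_\pm=\Pi_\pm^*J\Pi_\pm$. Since $f$ and $g$ are
contractive, $J$ is nonnegative on $\ran\Pi_+$ and nonpositive on
$\ran\Pi_-$.
\end{proof}

\section{Reflectionless Verblunsky Coefficients}\label{s3}

In this section we attach a family of unitary matrices to each
reflectionless sequence and show that every family occurs. We rely on
the facts collected in Appendix \ref{sA}.

Let $E\subsetneq\dD$ be closed and nonempty, with gaps $G_j$,
$j\in\cJ$. Put $\Omega=\widehat\C\setminus E$ and fix a point $z_*$ in a
gap.

\begin{hypothesis}\label{h3.1}
$E$ is a Widom set. That is, $\Omega$ is regular for the Dirichlet
problem, and its Green function satisfies
$\sum_c\mathcal G(c,z_*)<\infty$, where $c$ runs over the critical
points of $\mathcal G(\cdot,z_*)$.
\end{hypothesis}

Let $\fz:\D\to\Omega$ be the universal covering with $\fz(0)=z_*$, and
let $\Gamma$ be its deck group. We identify multivalued functions on
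$\Omega$ with their lifts. Such a function is called \emph{Smirnov} if
its entries lift to quotients of bounded analytic functions by outer
ones. We say that \emph{DCT holds} if
\begin{equation}\label{3.1}
\int_E(F_+-F_-)\,d\mu_0=F(0)-F(\infty)
\end{equation}
for every single-valued Smirnov function $F$ with $F_\pm\in L^1(E)$.

The boundary of $\Omega$ consists of two copies $E_\pm$ of $E$, and we
set $\ve=\pm1$ on $E_\pm$. For matrix functions on this boundary we
write
\[
F^\flat=\ve F^*,\qquad
\langle F,G\rangle=\int_E(F_+G_+^*+F_-G_-^*)\,d\mu_0 .
\]
Let $\cL$ be the corresponding $L^2$ space of row vectors of length $m$.

For $u=(u_j)\in U(m)^\cJ$, a \emph{$u$-section} is an analytic function
$h$ on $\D\cup\D_e$ with $m$ columns, which continues across each gap
from either side and satisfies $h_-=h_+u_j$ on $G_j$. It defines a
multivalued function on $\Omega$ with unitary monodromy. A \emph{dual
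$u$-section} has $m$ rows and satisfies $h_-=u_j^*h_+$ on $G_j$. The
product of a section and a dual section is single-valued. Let
$\cH(u)\subset\cL$ be the space of Smirnov row $u$-sections with square
integrable boundary values.

Let $\nu$ be the equilibrium measure of $E$ and $c_E$ its capacity. Let
$b$ be the analytic function on $\D\cup\D_e$ with
$|b|=e^{-\mathcal G(\cdot,\infty)}$ and $b(0)=(zb)(\infty)=c_E$. Then
$b$ and $zb$ lift to Blaschke products, with zeros over $\infty$ and
$0$ respectively. On $G_j$ one has $b_+=\chi_jb_-$ with a unimodular
constant $\chi_j$, and we write $\chi^ku=(\chi_j^ku_j)_j$. The function
$w=zb^2$ satisfies
\[
\frac{zw'(z)}{w(z)}=\int\frac{\ze+z}{\ze-z}\,d\nu(\ze)\ \text{ in }\D,
\qquad \frac{w_+}{|w_+|}=\chi_j\ \text{ on }G_j.
\]
Hence $\chi_{j'}/\chi_j=e^{2\pi i\om}$, where $\om$ is the $\nu$-measure
of the counterclockwise arc from $G_j$ to $G_{j'}$.

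\begin{definition}\label{d3.2}
A \emph{frame} of $\al\in\cR_m(E)$ is a multivalued $2m\times m$ Smirnov
function $\cW$ such that $\cW^\flat$ is also the boundary value of a
Smirnov function and
\begin{equation}\label{3.2}
\Pi J=\cW\cW^\flat .
\end{equation}
\end{definition}

\begin{lemma}\label{l3.3}
Assume Hypothesis \ref{h3.1}. Every $\al\in\cR_m(E)$ has a frame. It is
unique up to right multiplication by a constant unitary matrix, and its
boundary values are square integrable.
\end{lemma}

\begin{proof}
We work on the covering disc. By \eqref{2.5} and Theorem
\ref{tA.1}\,$(iii)$, $\Pi$ is Smirnov. The space
$\{h\in H^2(\C^{2m})\,|\,\Pi h=h\}$ is closed and shift invariant. It
therefore equals $\Psi H^2(\C^r)$ with $\Psi$ inner. After
multiplication by a scalar outer function, the columns of $\Pi$ lie in
this space. So $\Pi=\Psi L$ with $L$ Smirnov. From $\Pi\Psi=\Psi$ we get
$L\Psi=I_r$, and hence $r=m$.

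By Lemma \ref{l2.4}, on the boundary $\ve\Pi J=\Psi M\Psi^*$, where
$M=\ve LJ\Psi\geq0$. Using $\Pi\Psi=\Psi$ again gives
$M^{-1}=\ve\Psi^*J\Psi$. Thus $\|M^{-1}\|\leq1$ and $\|M\|\leq\|L\|$, so
$\log\det M$ is integrable. Factor $M^{-1}=O^*O$ with $O$ outer, and put
$\cW=\Psi O^{-1}$. Then $\cW\cW^\flat=\Pi J=\cW OLJ$ on the boundary.
Hence $\cW^\flat=OLJ$ is Smirnov, and $\cW$ is a frame.

Any frame satisfies $\cW^\flat J\cW=I$, because $\Pi$ is a projection of
rank $m$. If $\cW'$ is a second frame, then $\cW'=\cW C$ with
$C=\cW^\flat J\cW'$. Its inverse is $C^{-1}={\cW'}^\flat J\cW$, which
equals $C^*$ on the boundary. So $C$ is unitary there, and both $C$ and
$C^*$ are boundary values of $H^\infty$ functions. Hence $C$ is
constant. Finally, $\cW_+\cW_+^*+\cW_-\cW_-^*=(\Pi_+-\Pi_-)J$ is
integrable.
\end{proof}

Write $\cW=\binom XZ$ with $m\times m$ blocks, so that
$\cW^\flat=(X^\flat,Z^\flat)$. By \eqref{2.4} and \eqref{3.2},
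\begin{equation}\label{3.3}
\cW^\flat(0)=(X(0)^{-1},0),\qquad
\cW^\flat(\infty)=(0,-Z(\infty)^{-1}).
\end{equation}
If $\cW$ is a frame and $\ga\in\Gamma$, then $\cW\circ\ga$ is a frame.
So all branches of $\cW$ differ by constant unitary factors. We fix
these factors on $\D$ and on $\D_e$ by requiring
\begin{equation}\label{3.4}
X(0)>0,\qquad Z(\infty)>0.
\end{equation}
The normalized frame is then a $u$-section for a unique $u$. This
defines the \emph{monodromy map}
\[
\fA:\cR_m(E)\to U(m)^\cJ,\qquad \fA(\al)=u.
\]

Conversely, let $u\in U(m)^\cJ$ be given. By Lemma \ref{lA.2} there are
unique $m\times m$ matrices $X^u$, $Z^u$ with rows in $\cH(u)$ such that
$\ka_0(u):=X^u(0)>0$, $\ka_\infty(u):=Z^u(\infty)>0$, and
\begin{equation}\label{3.5}
\langle h,X^u\rangle=h(0)\ka_0(u)^{-1},\quad
\langle h,Z^u\rangle=h(\infty)\ka_\infty(u)^{-1},\qquad h\in\cH(u).
\end{equation}
These are the normalized reproducing kernels at $0$ and $\infty$. Each
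has orthonormal rows. By polar decomposition there are unique unitary
matrices $A_k=A_k(u)$ and $B_k=B_k(u)$, $k\in\Z$, with $A_0=B_0=I$ and
\begin{equation}\label{3.6}
\begin{split}
&A_k\,\ka_0(\chi^ku)\,\ka_0(\chi^{k-1}u)^{-1}A_{k-1}^*>0,\\
&B_k\,\ka_\infty(\chi^ku)\,\ka_\infty(\chi^{k-1}u)^{-1}B_{k-1}^*>0 .
\end{split}
\end{equation}
We define
\begin{equation}\label{3.7}
\al_{k+1}(u)=A_k\,a(\chi^ku)\,B_k^*,\qquad
a(u)=-X^u(\infty)Z^u(\infty)^{-1}.
\end{equation}

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h3.1}. Then $\al(u)\in\cR_m(E)$, its normalized
frame is $\binom{X^u}{Z^u}$, and $\fA(\al(u))=u$. The spectrum of the
associated operator is purely absolutely continuous of multiplicity
$2m$. The matrices in \eqref{3.6} equal $\wti\rho_k/c_E$ and
$\rho_k/c_E$.
\end{theorem}

\begin{proof}
Put $\cH_k=\cH_k(u)=b^k\cH(\chi^ku)\subset\cL$. The elements of $\cH_k$
are $u$-sections, except for a possible pole at $\infty$. Those for
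which $z^kh$ vanishes at $\infty$ form $\cH_{k+1}$, and those vanishing
at $0$ form $z\cH_{k+1}$. Consequently the rows of
\[
X_k=A_kb^kX^{\chi^ku},\qquad Z_k=B_kb^kZ^{\chi^ku}
\]
are orthonormal bases of $\cH_k\ominus z\cH_{k+1}$ and
$\cH_k\ominus\cH_{k+1}$, respectively.

We can pass from $\cH_{k-1}$ to $z\cH_{k+1}$ through $\cH_k$ or through
$z\cH_k$. So $(Z_{k-1},X_k)$ and $(X_{k-1},zZ_k)$ are two orthonormal
bases of $\cH_{k-1}\ominus z\cH_{k+1}$, and
\begin{equation}\label{3.8}
\binom{X_{k-1}}{zZ_k}
=\begin{pmatrix}p&q\\r&s\end{pmatrix}\binom{Z_{k-1}}{X_k}
\end{equation}
with a constant unitary matrix. By \eqref{3.5},
$p=\langle X_{k-1},Z_{k-1}\rangle=-\al_k(u)$. Likewise
$q^*=\langle X_k,X_{k-1}\rangle$ and $r=\langle zZ_k,Z_{k-1}\rangle$ are
$c_E$ times the two positive matrices in \eqref{3.6}. Unitarity now
gives $\|\al_k\|<1$, $q=\wti\rho_k$, $r=\rho_k$ and $s=\al_k^*$. Thus
the matrix in \eqref{3.8} is $\Theta_k$.

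Put $\cW=\binom{X_0}{Z_0}$ and
\[
U(2j)=z^{j+1}Z_{2j},\quad U(2j+1)=z^{j+1}X_{2j+1},
\]
\[
V(2j)=z^jX_{2j},\quad V(2j+1)=z^{j+1}Z_{2j+1}.
\]
Then \eqref{3.8} is exactly \eqref{2.1}, and $\cB U=z\cW$. The rows of
the $U(k)$ are orthonormal bases of the successive differences in the
chain
\[
\cdots\supset z^{j+1}\cH_{2j}\supset z^{j+1}\cH_{2j+1}\supset
z^{j+2}\cH_{2j+2}\supset\cdots .
\]
The spaces $z^j\cH_{2j}=w^j\cH(\chi^{2j}u)$ have trivial intersection.
If $\phi$ is orthogonal to all of them, then $w^j\phi^\flat$ is Smirnov
for all $j\in\Z$ by Lemma \ref{lA.2}\,$(iii)$, so $\phi=0$. Hence the
rows of the $U(k)$ form an orthonormal basis of $\cL$, and $\U$ is the
matrix of multiplication by $\ze$ in this basis. This proves the
assertions about the spectrum. It also gives
$\cB(\U-z)^{-1}\cB^*=\langle(\ze-z)^{-1}\cW,\cW\rangle$, whence
\begin{equation}\label{3.9}
(\Pi_+-\Pi_-)J=\cW_+\cW_+^*+\cW_-\cW_-^*\quad\text{a.e.\ on }E.
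\end{equation}

By Bessel's inequality in $z\cH_0$, the sequence $U$ is square summable
near $+\infty$ for each $z\notin\dD\cup\{0,\infty\}$. Thus
$\Pi\cW=\cW$. Each $U(k)$ is a matrix Laurent polynomial times $\cW$,
and the rows of the $U(k)$ span $\cL$. So the $2m\times2m$ matrix
$(\cW_+,\cW_-)$ is invertible a.e.\ on $E$. Since $\Pi_\pm$ has rank
$m$, we may write $\Pi_\pm J=\cW_\pm L_\pm$. Then \eqref{3.9} reads
\[
\cW_+(L_+-\cW_+^*)-\cW_-(L_-+\cW_-^*)=0.
\]
Hence $L=\cW^\flat$, that is, $\Pi J=\cW\cW^\flat$ on the boundary. By
Lemma \ref{l2.4}, $\al(u)$ is reflectionless. By \eqref{3.5} and Lemma
\ref{lA.2}\,$(iii)$, $\cW^\flat$ is Smirnov. So $\cW$ is the normalized
frame.
\end{proof}

The construction commutes with direct sums. For $\ga_1,\ga_2\in U(m)$,
multiplying on the right by $\ga_1^*$ in $\D$ and by $\ga_2^*$ in $\D_e$
maps $\cH(u)$ unitarily onto $\cH(\ga_1u\ga_2^*)$. Therefore
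\begin{equation}\label{3.10}
\ka_0(\ga_1u\ga_2^*)=\ga_1\ka_0(u)\ga_1^*,\qquad
\al_k(\ga_1u\ga_2^*)=\ga_1\al_k(u)\ga_2^*.
\end{equation}
Also, \eqref{3.6} gives $A_{k+l}(u)=A_l(u)A_k(\chi^lu)$, and the same
for $B$. Hence
\begin{equation}\label{3.11}
\al_{k+l}(u)=A_l(u)\,\al_k(\chi^lu)\,B_l(u)^*,\qquad k,l\in\Z.
\end{equation}

\section{The Borg-Type Theorem for Widom Sets}\label{s4}

We can now prove the classification.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h3.1} and let $m\geq1$.
\begin{enumerate}
\item[$(i)$] The map $\fA:\cR_m(E)\to U(m)^\cJ$ is surjective.
\item[$(ii)$] It is injective if and only if DCT holds.
\item[$(iii)$] If DCT holds, then $\fA$ is a homeomorphism, with inverse
given by \eqref{3.7}. In particular, all the operators have purely
absolutely continuous spectrum of multiplicity $2m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part $(i)$ is contained in Theorem \ref{t3.4}.

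Assume DCT. Let $\cW=\binom XZ$ be any Smirnov $u$-section with square
integrable boundary values such that $\cW^\flat$ is a Smirnov dual
$u$-section and \eqref{3.3}, \eqref{3.4} hold. For $h\in\cH(u)$, apply
\eqref{3.1} to $h\cW^\flat$. This gives
\begin{equation}\label{4.1}
\langle h,\cW\rangle=h(0)\cW^\flat(0)-h(\infty)\cW^\flat(\infty)
=\big(h(0)X(0)^{-1},\,h(\infty)Z(\infty)^{-1}\big).
\end{equation}
Thus $X=X^u$ and $Z=Z^u$. In particular, $u=\fA(\al)$ determines the
frame of $\al$, hence $\Pi$, hence $(f,g)$, and hence $\al$. So $\fA$ is
injective.

Next let $u^{(i)}\to u$. The rows of the corresponding frames
$\cW^{(i)}$ have norm one. So along a subsequence $\cW^{(i)}$ converges
weakly to some $\cW$, and then $(\cW^{(i)})^\flat$ converges weakly to
$\cW^\flat$. Apply Lemma \ref{lA.2}\,$(i)$ to the first sequence and to
the transpose of the second. It shows that $\cW$ has all the properties
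used in \eqref{4.1}, and that the values at $0$ and $\infty$ converge.
Therefore $\ka_0$, $\ka_\infty$ and $a$ are continuous in $u$, and so
are $A_k$, $B_k$ and $\al_k$. Since $U(m)^\cJ$ is compact, $(iii)$
follows.

Finally, suppose that $\fA$ is injective. Since
$\fA(\al I_m)=\fA(\al)I_m$ for scalar $\al$, we may assume $m=1$. Fix
$u$, let $\binom XZ$ be the frame of $\al=\al(u)$, and put
$\al'_k=-\ol{\al_{1-k}}$. The reflection $k\mapsto-k$ carries the CMV
operator of $\al'$ to $\W\V$, which is unitarily equivalent to $\U$.
Passing from $\al$ to $\al'$ interchanges $f$ and $g$. Hence
$\al'\in\cR_1(E)$. From
\[
\begin{pmatrix}XX^\flat&XZ^\flat\\ZX^\flat&ZZ^\flat\end{pmatrix}
=\Pi J=\frac1{1-zfg}\begin{pmatrix}1&zg\\f&zfg\end{pmatrix}
\]
and \eqref{3.3}, we see that $\al'$ has the frame
\[
\cW'=b^{-1}\binom{X^\flat}{Z^\flat/z},\qquad {\cW'}^\flat=b\,(X,zZ).
\]
It is a $\chi\ol u$-section. By injectivity, $\al'$ is one of the
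sequences of Theorem \ref{t3.4}. So, up to unimodular constants on $\D$
and $\D_e$, the entries of $\cW'$ are normalized reproducing kernels.
Consequently $Z^\flat/z$ spans $\cH_1(\ol u)\ominus\cH_2(\ol u)$.

Replacing $u$ by $\chi^ku$, we find that $Z_k^\flat/z$ spans
$\cH_{1-k}(\ol u)\ominus\cH_{2-k}(\ol u)$. Thus $\{Z_k\}_{k\geq0}$ is an
orthonormal basis of $\cH(u)$, and $\{Z_k^\flat\}_{k\leq0}$ is an
orthonormal basis of
$z\cH_1(\ol u)=\{\phi\in\cH(\ol u)\,|\,\phi(0)=0\}$. For
$h=\sum_{k\geq0}c_kZ_k$ and $\phi=\sum_{k\leq0}d_kZ_k^\flat$, we obtain
from \eqref{3.3}
\[
\int_E\big((h\phi)_+-(h\phi)_-\big)\,d\mu_0
=\sum_{k,l}c_kd_l\langle Z_k,Z_l\rangle=c_0d_0=-(h\phi)(\infty).
\]
Every nonzero $F$ as in \eqref{3.1} with $F(0)=0$ is such a product for
some $u$: take for $h$ the square root of the outer factor of $F$.
Since \eqref{3.1} holds for constants, DCT follows.
\end{proof}

Call $\al$ \emph{decomposable} if $\ga_1\al\ga_2^*$ is a direct sum of
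two sequences of smaller square matrices for some
$\ga_1,\ga_2\in U(m)$.

\begin{corollary}\label{c4.2}
Assume Hypothesis \ref{h3.1} and DCT.
\begin{enumerate}
\item[$(i)$] If $E$ has one gap, then $\cR_m(E)$ consists precisely of
the sequences in Theorem \ref{t1.1}.
\item[$(ii)$] If $E$ has two gaps, then $\cR_m(E)$ consists precisely of
the sequences $\ga_1\diag(\al^{(1)},\dots,\al^{(m)})\ga_2^*$ with
$\al^{(i)}\in\cR_1(E)$ and $\ga_1,\ga_2\in U(m)$.
\item[$(iii)$] If $E$ has at least three gaps and $m\geq2$, then the
indecomposable sequences contain a dense open subset of $\cR_m(E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)$ By \eqref{3.10}, $\ka_0$ and $\ka_\infty$ are constant multiples
of $I$, and $a(u)=a_0u$ for a scalar $a_0$. So $A_k=B_k=I$ and
$\al_{k+1}=a_0\chi^ku$. Also $\rho_k=c_EI$, where
$c_E=\sin((\theta_1-\theta_0)/4)$. By symmetry, $\chi$ is the midpoint
of the gap.

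$(ii)$ Diagonalizing $u_1^*u_2$, we can write $u=\ga_1u'\ga_2^*$ with
$u_1'=I$ and $u_2'$ diagonal. Now use \eqref{3.10}.

$(iii)$ If $\ga_1\al(u)\ga_2^*$ commutes with a matrix $\diag(I,-I)$,
then so does $\ga_1u\ga_2^*$, by \eqref{3.10} and injectivity. In that
case $u_1^*u_2$ and $u_1^*u_3$ have a common nontrivial reducing
subspace. This fails for a dense open set of $u$.
\end{proof}

\section{Almost Periodicity}\label{s5}

In this section we study the shift. By \eqref{3.11}, it acts on
$U(m)^\cJ$ as the rotation $u\mapsto\chi u$ followed by multiplication
by $A_1(u)$ and $B_1(u)^*$. These two factors, which come from the
normalization $\rho_k,\wti\rho_k>0$, are the only obstruction to almost
periodicity.

\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h3.1} and DCT, and let $\al\in\cR_m(E)$.
\begin{enumerate}
\item[$(i)$] There is a block-diagonal unitary operator $D$ such that
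each diagonal of $D^*\U D$ is an almost periodic sequence. The singular
values of $\al_k$ are almost periodic in $k$.
\item[$(ii)$] The sequence $\al$ is itself almost periodic if $m=1$, or
if $E$ has at most two gaps, or if $E$ is a finite union of arcs with
rational equilibrium masses.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\al=\al(u)$. Put $(D(k),D'(k))=(B_k,A_k)$ for even $k$, and
$(D(k),D'(k))=(A_k,B_k)$ for odd $k$. The blocks of $D^*\V D'$ and
$D'^*\W D$ are
\[
\diag(A_{k-1},B_k)^*\,\Theta_k\,\diag(B_{k-1},A_k).
\]
By \eqref{3.11}, they are the values of one continuous function at the
points $\chi^{k-1}u$ of an orbit of a rotation on a compact group.
Together with \eqref{3.7}, this proves $(i)$.

If $m=1$, then $A_k=B_k=1$. The case of at most two gaps reduces to this
one by Corollary \ref{c4.2}. If the masses have common denominator $p$,
then $\chi_j^p=\lambda$ is independent of $j$. Hence
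$\al_{k+p}=\lambda A_p\al_kB_p^*$ for all $k$, and $\al$ is almost
periodic.
\end{proof}

Let $\cE_n$ be the manifold of unions of $n$ disjoint nondegenerate
closed arcs, labeled so that the $j$th arc runs counterclockwise from
$G_j$ to $G_{j+1}$. The equilibrium masses of the arcs define a
continuous map $\om$ from $\cE_n$ to the open simplex
$\{\om_j>0,\ \sum_j\om_j=1\}$. This map is onto. To see this, map $\D$
conformally, fixing $0$, onto the disc with $n$ radial slits that start
on the circle and are separated by the angles $2\pi\om_j$. By
reflection in the slits, this map is a rotation of $zb^2$ for the set
$E$ on which its modulus is one.

\begin{theorem}\label{t5.2}
Let $n\geq3$. There is a dense $G_\delta$ subset $\mathcal Q$ of the
simplex with the following property. For every $E\in\cE_n$ with
$\om(E)\in\mathcal Q$ and every $m\geq2$, the almost periodic sequences
form a meager subset of $\cR_m(E)$.
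\end{theorem}

The proof requires two lemmas. From now on we write $\ka=\ka_0$.

We first record the boundary behavior of frames when $E\in\cE_n$. The
domain $\Omega$ is then the interior of a bordered surface whose border
consists of $n$ circles. Let $\xi$ be a local coordinate that is real on
the border and has $\operatorname{Im}\xi>0$ in $\Omega$. Put
$\varsigma=(z'(\xi)/(iz))^{1/2}$, so that $\ol\varsigma=\ve\varsigma$ on
the border. The functions $\varsigma\cW$ and $\varsigma\cW^\flat$ are
locally of class $H^2$, and their boundary values are adjoint to each
other. By Morera's theorem, both continue analytically across the
border. In particular, $\cW$ and $\cW^\flat$ are $O(|z-e|^{-1/4})$ at
each endpoint $e$ of $E$, and they are locally bounded elsewhere.

\begin{lemma}\label{l5.3}
The function $\ka$ is continuous on $\cE_n\times U(m)^n$ and real
analytic in $u$.
\end{lemma}

\begin{proof}
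Let $\cK=H^2(\D)\oplus H^2(\D_e)$, with values in row vectors. Let
$\cK(E,u)$ be the kernel of the operator
\[
R_u:\cK\to L^2(\dD\setminus E),\qquad R_uh=h_--h_+u_j\ \text{ on }G_j.
\]
Choose a continuous function $\wti u:\dD\to U(m)$ that equals $u_j$ near
$\ol{G_j}$ for each $j$.

We claim that $\|h\|_\cK^2\leq C\langle h,h\rangle$ on $\cK(E,u)$, with
$C$ locally uniform in $(E,u)$. Otherwise there are
$(E_i,u^{(i)})\to(E,u)$ and unit vectors $h_i\in\cK(E_i,u^{(i)})$ whose
norms on $E_i$ tend to zero. Every weak limit of the $h_i$ vanishes on
$E$, so $h_i\to0$ weakly. Hankel operators with continuous symbol are
compact, and hence $\int_\dD h_{i,+}\wti u\,h_{i,-}^*\,d\mu_0\to0$. Thus
$\|h_{i,-}-h_{i,+}\wti u\|_{L^2(\dD)}\to1$. But this norm tends to zero
by the choice of $h_i$. This proves the claim.

The rows of the frame belong to $\cK(E,u)$, and the transposed columns
of $\cW^\flat$ belong to $\cK(E,\ol u)$. For any $\cW$ with these two
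properties and \eqref{3.3}, \eqref{3.4}, the classical Cauchy theorem in
$H^1$ gives \eqref{4.1} for all $h\in\cK(E,u)$. So $X(0)^2$ is the value
at $(0,0)$ of the reproducing kernel of $\cK(E,u)$ with the inner
product $\langle\cdot,\cdot\rangle$. By the claim, frames are locally
bounded in $\cK$ as $(E,u)$ varies. The properties just listed pass to
weak limits. This proves continuity.

The Toeplitz operator with symbol $\wti u$ is Fredholm, so $\ran R_u$
has finite codimension. This range is dense, since it contains the
restrictions of $H^2(\D_e)$ to $\dD\setminus E$. So $R_u$ is onto, and
the orthogonal projection $\pi_u=I-R_u^*(R_uR_u^*)^{-1}R_u$ onto
$\cK(E,u)$ is real analytic in $u$. Let $Q_E$ be the operator on $\cK$
representing $\langle\cdot,\cdot\rangle$, and let $e_0$ be evaluation at
$0$. Up to transposition,
\[
\ka(u)^2=e_0\pi_u(\pi_uQ_E\pi_u+I-\pi_u)^{-1}\pi_ue_0^*,
\]
which is real analytic in $u$.
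\end{proof}

\begin{lemma}\label{l5.4}
Let $E\in\cE_n$, $n\geq3$, and let $\om(E)$ be rational with least
common denominator $p$. For $m=1$ put $\varphi_k(x)=\log\ka(\chi^kx)$,
$x\in U(1)^n$. Then the $2$-form
\[
S=\sum_{k=1}^p d\varphi_{k-1}\wedge d\varphi_k
\]
does not vanish identically.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the Schottky double of $\Omega$. It has genus
$d=n-1\geq2$, and $z$ extends to it as a function of degree two. Let $P$
and $P'$ be the points $0$ and $\infty$ of $\Omega$, and let $Q$ and
$Q'$ be their mirror images. The function $z$ is unramified at $P$ and
$Q$, so these are not Weierstrass points.

For $j\leq d$, let the cycle $\mathfrak a_j$ consist of a path in $\D$
from the $n$th arc to the $j$th arc, together with its mirror image. Let
$\mathfrak b_j$ be the $j$th border circle. Write
$x_{j+1}/x_j=e^{2\pi iv_j}$. We orient the cycles to form a canonical
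basis in which $x$-sections have multiplier $e^{-2\pi iv_j}$ along
$\mathfrak b_j$. Let $\theta$ be the associated theta function, and let
$\int$ denote the normalized Abel map. Replacing $x$ by $\chi x$ adds
$\om'=(\om_1,\dots,\om_d)$ to $v$. The function $zb$ extends to $\Sigma$
by reflection. It has divisor $P-Q$ and multipliers $1$ and
$e^{2\pi i\om_j}$ along $\mathfrak a_j$ and $\mathfrak b_j$. By Abel's
theorem, $\int_Q^P\equiv\om'$ modulo periods.

\emph{Step 1: a formula for $\ka$.} The formula is classical (cf.\
\cite[Ch.~6]{Fa73}), and we derive it in our normalization. The
differential $(X^x)^2dz/(iz)$ extends to a multiplicative differential
on $\Sigma$. On the mirror half it is the reflection of
$((X^x)^\flat)^2dz/(iz)$. By \eqref{3.3}, its divisor is
$2D_x-P-Q-P'+Q'$, where $D_x$ is effective and omits $P$ and $Q$.
Counting degrees gives $\deg D_x=d$.

The divisor $D_x$ is nonspecial. Otherwise there is a nonconstant
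meromorphic function $q$ with poles bounded by $D_x$ and $q(Q)=0$. Then
$h=qX^x$ lies in $\cH(x)$, and $h^\flat$ is Smirnov and vanishes at $0$
and $\infty$. So $\langle h,h\rangle=0$ by \eqref{3.1}, which is absurd.

Let $\mathbf 1=(1,\dots,1)$, and choose $y_0\in\C^d$ such that
$\theta(y_0+\int_Q^{\,\cdot})$ has zero divisor $D_{\mathbf1}$. For small
$v$, the functions
\[
F=X^x/X^{\mathbf1}\quad\text{and}\quad
\theta\Big(y_0+v+\int_Q^{\,\cdot}\Big)\Big/
\theta\Big(y_0+\int_Q^{\,\cdot}\Big)
\]
both have multipliers $1$ and $e^{-2\pi iv_j}$. Their quotient is
single-valued, and its poles are bounded by a nonspecial divisor of
degree $d$. So it is constant. By \eqref{3.3},
$F(P)/F(Q)=\ka(x)^2/\ka(\mathbf1)^2$. Put $y=y_0+v$,
$\theta_k(y)=\theta(y+k\om')$ and $\eta_k=d\theta_k/\theta_k$. We
conclude that $\ka^2=e^{\ell}\theta_1/\theta_0$ with an affine function
$\ell$. By analyticity this holds for all real $v$. Hence
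$2\,d\varphi_k=\eta_{k+1}-\eta_k+d\ell$. Since $\eta_{k+p}=\eta_k$,
\begin{equation}\label{5.1}
4S=\sum_{k\bmod p}(2\eta_k\wedge\eta_{k+1}-\eta_k\wedge\eta_{k+2}).
\end{equation}

\emph{Step 2: a residue.} Suppose that $S=0$. Then the right side of
\eqref{5.1} vanishes on $\C^d$. We use Riemann's theorem and standard
properties of the theta divisor \cite{Fa73}, \cite{GH78}. This divisor
is reduced and irreducible, and no nonzero translation of the Jacobian
preserves it. Its points $y$ correspond to the classes of effective
divisors $D$ of degree $d-1$. At such a point, $\theta_k(y)=0$ if and
only if $h^0(D+k(P-Q))>0$.

The vector $\om'$ has order $p\geq n\geq3$ in the Jacobian. So for
$k\not\equiv0\pmod p$, the function $\theta_k$ does not vanish
identically on the theta divisor. Multiply \eqref{5.1} by $\theta_0$ and
restrict to $\theta_0=0$. This shows that
$2\eta_1-2\eta_{-1}-\eta_2+\eta_{-2}$ vanishes along the theta divisor.
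Therefore, on the universal cover of $\Sigma^{d-1}$,
\begin{equation}\label{5.2}
\theta_1^2\,\theta_{-2}=c\,\theta_{-1}^2\,\theta_2
\quad\text{with a constant }c\neq0.
\end{equation}
Take $D=D_0+Q$, with $D_0$ a generic effective divisor of degree $d-2$.
Then $\theta_1=0$. Since $P$ and $Q$ are not Weierstrass points, the
divisors $2P-Q$ and $2Q-P$ have $h^0=0$ and $h^1=d-2$. Adding a generic
point lowers a positive $h^1$ by one and leaves $h^0$ unchanged. Hence
\[
h^0(D_0+2P-Q)=h^0(D_0+2Q-P)=0.
\]
That is, $\theta_2\neq0$ and $\theta_{-1}\neq0$. This contradicts
\eqref{5.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5.2}]
It suffices to treat one value of $m\geq2$. Let
$r_k(E,u)=\wti\rho_k/c_E$ be the first matrix in \eqref{3.6}. If
$\al(u)$ is almost periodic, so is $\{r_k\}$. By \eqref{3.10} and
\eqref{3.11},
\begin{equation}\label{5.3}
r_k(\lambda u)=r_k(u)\ \ (\lambda\in U(1)),\qquad
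r_{k+l}(u)=A_l(u)\,r_k(\chi^lu)\,A_l(u)^*.
\end{equation}
By Lemma \ref{l5.3}, $r_k$ and $A_k$ are continuous in $(E,u)$ and real
analytic in $u$. Let $\cO$ be the open set of pairs $(E,u)$ for which
only scalars commute with all the $r_k$. By analyticity, each fiber
$\cO_E\subset U(m)^n$ is either empty or dense.

\emph{Step 1: rational masses.} Let $\om(E)$ be rational with least
common denominator $p$, and put $H=A_p$. By \eqref{5.3},
$r_{k+lp}=H^lr_kH^{-l}$. We claim:
\begin{enumerate}
\item[(a)] $\cO_E$ is nonempty;
\item[(b)] $|\tr H(u)|^2$ is not invariant under all maps $u\mapsto xu$,
$x\in U(1)^n$.
\end{enumerate}
Take $u=(x_je^{isT_j})_j$ with self-adjoint $T_j$ and small real $s$.
Then
\[
\log\ka(\chi^ku)=\varphi_k(x)I+Y_k,\qquad
Y_k=s\sum_j\partial_j\varphi_k(x)\,T_j+O(s^2),
\]
where $\partial_j$ is the derivative in $\arg x_j$. Indeed, the
first-order term is linear in $(T_j)$. When only one $T_j$ is nonzero,
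we can diagonalize it and reduce to $m=1$.

Put $\delta_k=d\varphi_k-d\varphi_{k-1}$. Since
$\delta_1+\dots+\delta_p=0$, we have
$S=\sum_{1\leq k<l\leq p}\delta_k\wedge\delta_l$. By Lemma \ref{l5.4},
some $\delta_k$ and $\delta_l$ are linearly independent at some $x$.
Now
\[
r_k=e^{\varphi_k-\varphi_{k-1}}
\Big(I+s\sum_j\delta_k(\partial_j)T_j+O(s^2)\Big).
\]
We can thus choose the $T_j$ so that the first-order terms of $r_k$ and
$r_l$ have trivial common commutant. The same is then true of $r_k$ and
$r_l$ for small $s\neq0$. This proves (a).

By \eqref{3.6}, $A_{k-1}^*A_ke^{Y_k}e^{-Y_{k-1}}>0$. Hence
$A_{k-1}^*A_k=I-\frac12[Y_{k-1},Y_k]+O(s^3)$. Suppose that only $T_i$
and $T_j$ are nonzero, and write $S_{ij}=S(\partial_i,\partial_j)$. Then
\begin{align*}
H&=I-\tfrac12s^2S_{ij}(x)\,[T_i,T_j]+O(s^3),\\
|\tr H|^2&=m^2-\tfrac m4s^4S_{ij}(x)^2\,\|[T_i,T_j]\|_{\rm HS}^2+O(s^5).
\end{align*}
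If (b) failed, every $S_{ij}$ would be constant on the torus. But $S$ is
exact, so it would vanish. This contradicts Lemma \ref{l5.4} and proves
(b).

\emph{Step 2: the exceptional masses.} The function
\[
d_\tau(E,u)=\sup_{k\in\Z}\|r_{k+\tau}-r_k\|,\qquad\tau\in\Z,
\]
is lower semicontinuous. Let $\mathcal F_{\epsilon,L}$ be the closed set
of pairs $(E,u)$ such that every interval of $L$ consecutive integers
contains some $\tau$ with $d_\tau(E,u)\leq\epsilon$.

Let $K$ run over a countable neighborhood base of compact sets in
$\cE_n$. Let $N$ run over a countable base of nonempty open sets in
$U(m)^n$, and $\epsilon$ over the positive rationals. Call
$(K,N,\epsilon)$ \emph{admissible} if, for all $(E,u)\in K\times N$ and
$\ga\in U(m)$,
\begin{equation}\label{5.4}
\sup_k\|\ga r_k\ga^*-r_k\|\leq2\epsilon\quad\Longrightarrow\quad
-1\notin\sigma(\Ad\ga).
\end{equation}
The matrices $\ga$ with $-1\in\sigma(\Ad\ga)$ form a compact set
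containing no scalars. So every point of $\cO$ lies in $K\times N$ for
some admissible triple. For an admissible triple and $L\geq1$, consider
the compact set
\[
\mathcal C=\{E\in K\,|\,\{E\}\times N\subset\mathcal F_{\epsilon,L}\}.
\]
We show that $\om(\mathcal C)$ has empty interior.

Suppose not. Then there are $E_i\to E$ in $\mathcal C$ such that
$\om(E)$ is rational, while the entries of each $\om(E_i)$ are linearly
independent over $\mathbb Q$. For $E_i$, the points $\lambda\chi^l$ with
$\lambda\in U(1)$ and $l\in\Z$ are dense in $U(1)^n$. By \eqref{5.3} and
semicontinuity,
\[
d_\tau(E_i,xu)\leq d_\tau(E_i,u),\qquad x\in U(1)^n.
\]
Fix $u\in N$ and pass to subsequences. We find in every interval of $L$
integers some $\tau$ with $d_\tau(E,xu)\leq\epsilon$ for all $x$.
Infinitely many of these $\tau$ are congruent modulo $p$. Taking
differences, we obtain infinitely many $l\geq1$ with
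$d_{lp}(E,xu)\leq2\epsilon$ for all $x$.

By \eqref{5.4}, for these $l$ the $l$th powers of the eigenvalues of
$\Ad H(xu)$ avoid $-1$ as long as $xu\in N$. Along any path with
$xu\in N$, the argument of each eigenvalue therefore varies by at most
$2\pi/l$. So the eigenvalues are constant along the path. Thus the
derivatives of $\tr\Ad H=|\tr H|^2$ in the directions of $U(1)^n$ vanish
on $N$. By analyticity they vanish on all of $U(m)^n$, contrary to (b).

\emph{Step 3: conclusion.} By (a), the compact sets
$\om(\{E\in K\,|\,\cO_E=\emptyset\})$ contain no rational points, so they
are nowhere dense. Let $\mathcal Q$ be the complement of the union of
these sets and of all the sets $\om(\mathcal C)$. It is a dense
$G_\delta$.

Let $\om(E)\in\mathcal Q$. The dense open set $\cO_E$ is covered by
countably many $N$ such that $(K,N,\epsilon)$ is admissible for some
$K\ni E$ and some $\epsilon$. The points $u\in N$ with $\al(u)$ almost
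periodic lie in the union over $L$ of the closed sets
$\{u\,|\,(E,u)\in\mathcal F_{\epsilon,L}\}$. None of these sets contains
a basic open set $N'\subset N$. Indeed, $(K,N',\epsilon)$ is also
admissible, and $E$ belongs to no set $\mathcal C$. So the parameters of
almost periodic sequences form a meager set, and Theorem
\ref{t4.1}\,$(iii)$ completes the proof.
\end{proof}

\begin{remark}\label{r5.5}
By Theorem \ref{t5.1}, none of the hypotheses $m\geq2$, $n\geq3$ can be
dropped from Theorem \ref{t5.2}, and $\mathcal Q$ cannot contain
rational vectors. Our argument does not decide what happens for a given
irrational $\om(E)$, for instance a Diophantine one. That is a small
divisor problem for the analytic cocycles $A_k$ and $B_k$, and we leave
it open.
\end{remark}

\appendix
\section{Basic Facts on Hardy Spaces in Widom Domains}\label{sA}

This appendix states the known results that we use and derives the
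vector-valued form that we need. Hypothesis \ref{h3.1} is assumed
throughout. The sources treat subsets of the real line, and their
statements transfer by a M\"obius map sending $z_*$ to $\infty$. The
usual form of DCT \cite{VY14} is the residue theorem for integrable
Smirnov differentials with a simple pole at a given point. It is
equivalent to \eqref{3.1}, because such poles can be moved by
subtracting a rational differential.

Let $b_*$ be the Blaschke product with zeros over $z_*$. Let $\Delta$ be
the Blaschke product with zeros over the critical points of
$\mathcal G(\cdot,z_*)$. Put $\Lambda=z\,d\log b_*/dz$, which is
single-valued on $\Omega$.

\begin{theorem}[\cite{Po76}, {\cite[Theorem D]{SY97}};
see {\cite[Sects.~1, 2]{VY14}}]\label{tA.1}
\hfill
\begin{enumerate}
\item[$(i)$] Harmonic measure at $z_*$ has support $E$ and equals
$|\Lambda|\,d\mu_0$ on $E_\pm$, and $\ve\Lambda>0$ a.e. The group
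$\Gamma$ has a measurable fundamental set on the unit circle. The map
$\fz$ identifies this set with $E_+\sqcup E_-$, compatibly with boundary
values, and carries $\mu_0$ to harmonic measure.
\item[$(ii)$] In the covering variable $t$, the derivative $b_*'$ is
Smirnov with inner factor $\Delta$, and
$|b_*'|=\sum_{\ga\in\Gamma}|\ga'|$ a.e.\ on $|t|=1$.
\item[$(iii)$] The Caratheodory function of a finite positive measure on
$E$ is Smirnov and has no singular inner factor. The same holds for its
Stieltjes transform in the real-line variable.
\end{enumerate}
\end{theorem}

Part $(iii)$, applied to the Stieltjes transform of harmonic measure,
gives
\begin{equation}\label{A.1}
\Lambda=\Delta\,w\,\psi^2/b_*,\qquad \psi\text{ outer},\quad
|\psi|^2=|\Lambda|\ \text{ on the boundary}.
\end{equation}

Lemma \ref{l3.3} uses two classical theorems \cite{RR85}. By the
Beurling--Lax theorem, a closed shift invariant subspace of $H^2(\C^N)$
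equals $\Psi H^2(\C^r)$, where $\Psi\in H^\infty$ has isometric boundary
values. By the Wiener--Masani theorem, a bounded positive matrix weight
whose determinant has integrable logarithm equals $O^*O$, where
$O\in H^\infty$ and $\det O$ is outer.

The next lemma is proved with Pommerenke's averaging operator, as in the
scalar case. Part $(iii)$ is a vector form of the inverse Cauchy theorem
\cite{Ha83}, \cite[Sect.~2]{VY14}.

\begin{lemma}\label{lA.2}
Let $u\in U(m)^\cJ$.
\begin{enumerate}
\item[$(i)$] If $u^{(i)}\to u$ and $h_i\in\cH(u^{(i)})$ converge weakly
in $\cL$ to $h$, then $h\in\cH(u)$ and $h_i\to h$ pointwise on
$\D\cup\D_e$. In particular, $\cH(u)$ is closed and point evaluations
are bounded on it.
\item[$(ii)$] Evaluation at $0$ and evaluation at $\infty$ each map
$\cH(u)$ onto $\C^m$.
\item[$(iii)$] If $\phi\in\cL$ is orthogonal to all $h\in\cH(u)$ with
$h(0)=h(\infty)=0$, then $\phi^\flat$ is the boundary value of a Smirnov
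dual $u$-section.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{tA.1}\,$(i)$, the map $h\mapsto h/\psi$ identifies $\cL$
isometrically with the space of $F\in L^2(\dD)$ satisfying
$F\circ\ga=F\varrho(\ga)$ for all $\ga\in\Gamma$. Here the unitary
matrices $\varrho(\ga)$ depend continuously on $u$. The space $\cH(u)$
corresponds to those $F$ that lie in $H^2$. Weak compactness in $H^2$
now gives $(i)$.

For any such system $\varrho$ of unitary multipliers and any row vector
$F\in H^\infty$, put
\[
\mathbb E_\varrho F
=\frac1{|b_*'|}\sum_{\ga}|\ga'|\,(F\circ\ga)\varrho(\ga)^{-1}
=\frac{b_*}{b_*'}\sum_{\ga}\frac{\ga'}{\ga}\,
(F\circ\ga)\varrho(\ga)^{-1}
\quad\text{on }|t|=1.
\]
This function has multipliers $\varrho$. A change of variables gives
\begin{equation}\label{A.2}
\int(\mathbb E_\varrho F)\,\Phi^*\,d\mu_0=\int F\,\Phi^*\,d\mu_0
\end{equation}
for every $\Phi\in L^2$ with multipliers $\varrho$. By Theorem
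\ref{tA.1}\,$(ii)$, the partial sums of $\Delta\,\mathbb E_\varrho F$
are Smirnov and bounded by $\|F\|_\infty$. Hence
$\Delta\,\mathbb E_\varrho F\in H^\infty$, and its value at $t=0$ is
$\Delta(0)F(0)$.

It follows that there is a square matrix with rows in $\cH(u)$ whose
determinant does not vanish identically. If it is singular at $0$,
replace one row by a combination of the rows that vanishes at $0$,
divided by $z$. For a suitable choice of row, this lowers the order of
the zero of the determinant. After finitely many steps the matrix is
invertible at $0$. At $\infty$, multiply by $z$ instead. This proves
$(ii)$.

The functions $h$ in $(iii)$ form the space $w\cH(\chi^2u)$. Extend
$\phi$ to the covering circle with the multipliers of $u$-sections. Put
$\Phi=\phi/(\Delta w\psi)$, and let $\varrho$ be its multipliers. For
$F\in H^\infty$, the function $w\psi\Delta\,\mathbb E_\varrho F$ lies in
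$w\cH(\chi^2u)$, so it is orthogonal to $\phi$. By \eqref{A.2},
$\int F\Phi^*d\mu_0=0$. Thus $\Phi^*\in H^2$ and $\Phi^*(0)=0$. By
automorphy, $\Phi^*$ vanishes on the whole orbit of $0$, so
$\Phi^*/b_*\in H^2$. Finally, by \eqref{A.1},
\[
\psi\,\Phi^*/b_*=\phi^*\Lambda/|\Lambda|=\phi^\flat .\qedhere
\]
\end{proof}

\end{document}
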